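\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage{indentfirst}
\usepackage{cite}
\usepackage{enumerate}

\newtheorem{theorem}{\textbf{Theorem}}[section]
\newtheorem{lemma}{\textbf{Lemma}}[section]
\newtheorem{proposition}{\textbf{Proposition}}[section]
\newtheorem{corollary}{\textbf{Corollary}}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\newtheorem{definition}{\textbf{Definition}}[section]
\allowdisplaybreaks[4]

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\eps{\varepsilon}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vcg}[1]{\boldsymbol{#1}}
\newcommand{\mt}[1]{\mathsf{#1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\VV}{\mathcal V}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{On microstructures of martensitic plates and Morrey's problem for matrices of rank one}
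\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A plate of martensite which meets undistorted austenite without stress has a deformation gradient of the form $\mt 1+\vc a\otimes\vc n$. Two such plates are in general incompatible, and we ask which microstructures a whole family of them can form. We prove that, in all dimensions, every homogeneous gradient Young measure supported on matrices of rank at most one is a laminate. Hence, for any martensitic transformation, the quasiconvex hull of the habit-plane variants equals their rank-one convex hull, and is described by functions which are separately convex in $\vc a$ and $\vc n$. We then address two questions of Ball, Della Porta and Inamura on the twelve habit-plane variants of the cubic to orthorhombic transformation. We show that, when these are pairwise incompatible, every exact gradient taking only these twelve values is constant. We also show that the conjectured description of their hull as a union of twelve segments is false in general: for lattice parameters close to the cofactor conditions the hull is four-dimensional.
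\end{abstract}

\section{Introduction}

In a martensitic transformation a crystal passes, on cooling, from a phase of high symmetry, the austenite, to a mixture of symmetry related variants of a less symmetric phase, the martensite. The new phase typically appears in thin plates, which grow through the austenite until they run into each other. The final microstructure is the pattern left by these plates.

In the nonlinear elasticity theory of Ball and James \cite{BallJames}, two deformation gradients can meet along a plane only if their difference has rank at most one. A plate which forms a stress-free interface with undistorted austenite therefore has an (average) deformation gradient
\begin{equation}\label{plates}
\mt V_i=\mt 1+\vc a_i\otimes\vc n_i .
\end{equation}
The matrices \eqref{plates} available to a given alloy are called its habit-plane variants, and form a finite set $H$. In the moving mask approximation \cite{Mask} the martensite does not deform further once it has formed, and one is led to the differential inclusion $\nabla\vc y\in H$. As a rule,
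\begin{equation}\label{incomp}
\rank(\mt V_i-\mt V_k)=2\qquad\text{for }i\neq k,
\end{equation}
so that no two plates are compatible. This is the case in Ti--Nb--Al, where junctions between plates are nonetheless observed \cite{Inamura}. Della Porta \cite{DP} proved that, under a geometric condition, no microstructure on the two energy wells involved can join two such plates, and described some of the observed junctions by means of plastic slip.

Condition \eqref{incomp} does not, however, decide what many plates can do together. Four pairwise incompatible matrices may support a nontrivial gradient Young measure (the $T_4$ configurations, see \cite{MullerNotes}), although not a nonconstant exact gradient \cite{CK}. Five may support a nonconstant exact gradient, as shown by Kirchheim and Preiss \cite{Kirchheim}. Ball, Della Porta and Inamura \cite{BDI} have recently studied the set $H$ of the twelve habit-plane variants of a cubic to orthorhombic transformation with principal stretches $\alpha,1,\beta$, which is the case of Ti--Nb--Al. They showed that for $\alpha\beta=1$ the set $H$ supports gradient Young measures with average $\mt 1$, and that it contains no nondegenerate $T_N$ configuration. They left two questions open:
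\begin{itemize}
\item[(Q1)] What is the quasiconvex hull $H^{qc}$? For $\alpha\beta=1$ they conjectured that it is the union of the twelve segments $[\mt 1,\mt V_i]$.
\item[(Q2)] Is every exact gradient with values in $H$ constant?
\end{itemize}

The first obstacle to computing a quasiconvex hull is Morrey's problem \cite{Morrey}: microstructures which are not laminates exist, as shown by \v{S}ver\'ak \cite{Sverak}. They are known not to exist on a few special sets. The closest results to ours are those of M\"uller \cite{MullerDiag} and Lee, M\"uller and M\"uller \cite{LMM} for diagonal matrices, of Harris, Kirchheim and Lin \cite{HKL} for $2\times2$ triangular matrices, and of Chaudhuri and M\"uller \cite{CM} for a part of a hyperboloid of symmetric $2\times2$ matrices. These rest on estimates for Haar projections in a fixed system of coordinates.

Our purpose is to solve Morrey's problem on the set to which \eqref{plates} leads, namely the whole cone
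$$
\Lambda:=\{\mt F\in\R^{m\times d}:\rank\mt F\le1\},\qquad m,d\ge2,
$$
and to apply the result to (Q1)--(Q2). We proceed as follows. In Section \ref{Model} we set up the problem. In Section \ref{Rigid} we consider exact solutions. We show that, for any finite family of plates satisfying \eqref{incomp}, two different plates can never meet without stress at an interior point, whatever other plates and regions of austenite surround them. This answers (Q2) in the affirmative.

In Section \ref{Garding} we prove an inequality of G\aa rding type for maps whose gradient lies exactly in $\Lambda$. In Section \ref{Main} we transfer it to approximate solutions, by a stopping time argument across scales. This gives our main result, Theorem \ref{MainThm}: \emph{every homogeneous gradient Young measure supported in $\Lambda$ is a laminate.} In particular
\begin{equation}\label{hulls}
K^{qc}=K^{rc}\qquad\text{for every compact }K\subset\Lambda .
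\end{equation}
By \v{S}ver\'ak's example, the theorem becomes false for $m\ge3$ if rank one is replaced by rank two.

In Section \ref{Appl} we return to the twelve variants. We prove that, for all $(\alpha,\beta)$ close to $(1/\sqrt2,\sqrt2)$, the set $H^{qc}$ contains every matrix $\mt 1+\vc a\otimes\vc n$ of determinant $\alpha\beta$ in a fixed ball around $\mt 1$. The conjecture in (Q1) is therefore false in general. For the lattice parameters of Ti--Nb--Al itself we reduce it to a question on separately convex functions, which we do not decide. Section \ref{Concl} contains some concluding remarks.

\section{A model for microstructures of martensitic plates}
\label{Model}

In terms of the displacement $\vc u(\vc x)=\vc y(\vc x)-\vc x$, the inclusion $\nabla\vc y\in H$ reads $\nabla\vc u\in K$, where $K=H-\mt 1\subset\Lambda$. The physical case is $m=d=3$, but up to Section \ref{Appl} we allow any $m,d\ge2$. Matrices carry the Frobenius norm, and $B_R$ is the closed ball of radius $R$ centred at $\mt 0$ in $\R^{m\times d}$. The exterior product is normalised by $|\vc p\wedge\vc q|^2=|\vc p|^2|\vc q|^2-(\vc p\cdot\vc q)^2$.

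\begin{definition}
\label{DefSep}
The rulings of $\Lambda$ are the linear spaces $\vc a\otimes\R^d$ and $\R^m\otimes\vc n$, with $\vc a,\vc n\neq\vc 0$. A function $g\colon\Lambda\to\R$ is separately convex if it is convex on every ruling. A set $U\subset\Lambda$ is lamination convex if its intersection with every ruling is convex.
\end{definition}

Two matrices $\mt F,\mt G\in\Lambda$ satisfy $\rank(\mt F-\mt G)\le1$ if and only if they lie in a common ruling. A separately convex $g$ is continuous, because $(\vc a,\vc n)\mapsto g(\vc a\otimes\vc n)$ is convex in each variable, and hence locally Lipschitz. We recall that $f\colon\R^{m\times d}\to\R$ is rank-one convex if it is convex on every line with direction in $\Lambda$. The restriction of such an $f$ to $\Lambda$ is separately convex.

\begin{definition}
\label{DefGYM}
Let $\nu$ be a compactly supported probability measure on $\R^{m\times d}$ with barycentre $\bar\nu$. We say that $\nu$ is a homogeneous gradient Young measure if there are $R>0$ and maps $\vc u_j(\vc x)=\bar\nu\vc x+\vcg\varphi_j(\vc x)$, with $\vcg\varphi_j$ Lipschitz and $\mathbb Z^d$-periodic and $|\nabla\vc u_j|\le R$, such that
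$$
\int_{(0,1)^d}f(\nabla\vc u_j)\dd\vc x\to\int f\dd\nu\qquad\text{for every continuous }f .
$$
We say that $\nu$ is a laminate if $f(\bar\nu)\le\int f\dd\nu$ for every rank-one convex $f$.
\end{definition}

Every laminate is a homogeneous gradient Young measure \cite{Pedregal}. For a compact set $K$, the hull $K^{qc}$ (respectively $K^{rc}$) is the set of all $\mt F$ such that $f(\mt F)\le\max_Kf$ for every quasiconvex (respectively rank-one convex) function $f$. One has $K^{rc}\subset K^{qc}$, and $K^{qc}$ is the set of barycentres of the homogeneous gradient Young measures supported in $K$ (see \cite{KP,MullerNotes}). Thus $H^{qc}=\mt 1+K^{qc}$ is the set of macroscopic deformation gradients which the plates can produce at zero energy.

\section{A rigidity result for exact gradients}
\label{Rigid}

In this section we study Lipschitz maps with $\nabla\vc u\in\Lambda$ almost everywhere. Such maps are known to factor through a tree (see \cite{WY,EH}). We need only the two related facts below, which we prove directly. The second says that the range of $\nabla\vc u(\vc x)$ is determined by the value $\vc u(\vc x)$.

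\begin{lemma}
\label{Structure}
Let $\Omega\subset\R^d$ be open and convex, and let $\vc u\colon\Omega\to\R^m$ be Lipschitz with $\nabla\vc u\in\Lambda$ a.e. Then:
\begin{enumerate}[(i)]
\item for every bounded Borel map $\vcg\psi\colon\R^m\to\R^m$ there is a Lipschitz function $\Phi\colon\Omega\to\R$ with $\nabla\Phi=\nabla\vc u^T\vcg\psi(\vc u)$ a.e.;
\item there is a Borel map $\vc a\colon\R^m\to\mathbb S^{m-1}$ such that
$$
\nabla\vc u=\vc a(\vc u)\otimes\vc q\quad\text{a.e.},\qquad\text{where }\vc q:=\nabla\vc u^T\vc a(\vc u).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\vc x_0\in\Omega$ and set
$$
\vc c_{\vc x}(t):=\vc u(\vc x_0+t(\vc x-\vc x_0)),\qquad
\Phi_{\vcg\psi}(\vc x):=\int_0^1\vcg\psi(\vc c_{\vc x}(t))\cdot\vc c_{\vc x}'(t)\dd t .
$$
We claim that (i) holds with $\Phi=\Phi_{\vcg\psi}$.

Let first $\vcg\psi\in C_c^\infty$. The distributional curl of $\nabla\vc u^T\vcg\psi(\vc u)$ is $\sum_{i,k}\partial_k\psi_i(\vc u)\nabla u_k\wedge\nabla u_i$, which vanishes as $\nabla\vc u\in\Lambda$. This field is therefore the gradient of a Lipschitz function $\Phi$ with $\Phi(\vc x_0)=0$. Using polar coordinates centred at $\vc x_0$ we see that $\Phi=\Phi_{\vcg\psi}$ a.e. If $\vc x_j\to\vc x$, then $\vc c_{\vc x_j}\to\vc c_{\vc x}$ uniformly and the derivatives converge weakly$^*$. Hence $\Phi_{\vcg\psi}$ is continuous, and $\Phi=\Phi_{\vcg\psi}$ everywhere.

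Suppose now that the claim holds for a uniformly bounded sequence $\vcg\psi_j$ converging pointwise to $\vcg\psi$. By dominated convergence $\Phi_{\vcg\psi_j}\to\Phi_{\vcg\psi}$ pointwise, while the gradients are uniformly bounded and converge a.e.\ to $\nabla\vc u^T\vcg\psi(\vc u)$. The claim thus holds for $\vcg\psi$. By the monotone class theorem it holds for all bounded Borel maps.

To prove (ii), let $D$ be a countable dense subset of $\Omega$. The Lipschitz curves $\vc c_{\vc x}([0,1])$, $\vc x\in D$, are covered by countably many embedded $C^1$ arcs $\Gamma_1,\Gamma_2,\dots$ and a set $N$ with $\mathcal H^1(N)=0$. For $\vc z\in\bigcup_l\Gamma_l$, let $\vc a(\vc z)$ be the unit tangent at $\vc z$ of the first arc containing $\vc z$. Elsewhere, let $\vc a$ be a constant unit vector.

Let $\vc x\in D$. By the area formula, $\vc c_{\vc x}'=\vc 0$ a.e.\ on $\vc c_{\vc x}^{-1}(N)$. Moreover $\vc c_{\vc x}'$ is tangent to $\Gamma_l$ at every non-isolated point of $\vc c_{\vc x}^{-1}(\Gamma_l)$ where it exists. Hence $\vc c'_{\vc x}$ is parallel to $\vc a(\vc c_{\vc x})$ a.e. Given $\vc e\in\R^m$, the map $\vcg\psi=\vc e-(\vc e\cdot\vc a)\vc a$ therefore satisfies $\Phi_{\vcg\psi}=0$ on $D$, and so on $\Omega$. By the claim, $\nabla\vc u^T\vc e=(\vc e\cdot\vc a(\vc u))\,\vc q$ a.e., which is (ii).
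\end{proof}

Lemma \ref{Structure} allows us to isolate each variant of a microstructure. In the result below the gradient may be any multiple of the given matrices, so that regions of austenite are allowed, and no boundary condition is imposed.

\begin{theorem}
\label{ExactThm}
Let $\mt Z_i=\vc a_i\otimes\vc n_i$, $i=1,\dots,N$, with $\vc a_i\ne\vc 0$, $|\vc n_i|=1$ and $\rank(\mt Z_i-\mt Z_k)=2$ for $i\neq k$. Let $\Omega\subset\R^d$ be open and connected, and let $\vc u\in W^{1,\infty}_{loc}(\Omega;\R^m)$ satisfy
$$
\nabla\vc u(\vc x)\in\R\mt Z_1\cup\dots\cup\R\mt Z_N,\qquad\text{a.e. }\vc x\in\Omega .
$$
Then every point of $\Omega$ has a neighbourhood in which $\vc u(\vc x)=\vc c+h(\vc x\cdot\vc n_i)\vc a_i$ for a single index $i$, a constant $\vc c$ and a Lipschitz function $h$. In particular, if $\nabla\vc u\in\{\mt Z_1,\dots,\mt Z_N\}$ a.e., then $\vc u$ is affine.
\end{theorem}

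\begin{proof}
Write $\nabla\vc u=\sum_i\chi_i\mt Z_i$, where at a.e.\ point at most one of the scalar functions $\chi_i$ is nonzero. We work in a ball $B(\vc x_0,r)$ compactly contained in $\Omega$, and take $\vc a$ from Lemma \ref{Structure}. Let $\vcg\psi_i(\vc z):=\vc a_i/|\vc a_i|^2$ if $\vc a(\vc z)\parallel\vc a_i$, and $\vcg\psi_i(\vc z):=\vc 0$ otherwise. Since no two of the $\vc a_i$ are parallel,
$$
\nabla\vc u^T\vcg\psi_i(\vc u)=\chi_i\vc n_i\qquad\text{a.e.}
$$
By Lemma \ref{Structure}(i) this field is a gradient. Hence $\chi_i(\vc x)=h_i'(\vc x\cdot\vc n_i)$ in $B(\vc x_0,r)$ for some Lipschitz function $h_i$.

For $s\in(0,r)$, let $E_i:=\{t:|t-\vc x_0\cdot\vc n_i|<s,\ h_i'(t)\neq0\}$. Suppose that $E_i$ and $E_k$ both have positive measure for some $i\neq k$. The vectors $\vc n_i,\vc n_k$ are linearly independent. So, if $s/r$ is smaller than a constant depending only on the normals, the set
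$$
\{\vc x\in B(\vc x_0,r):\vc x\cdot\vc n_i\in E_i,\ \vc x\cdot\vc n_k\in E_k\}
$$
has positive measure. On this set $\chi_i\chi_k\ne0$, a contradiction. Thus all but at most one of the $\chi_i$ vanish in $B(\vc x_0,s)$, which is the first statement. If $\nabla\vc u\in\{\mt Z_1,\dots,\mt Z_N\}$, it follows that $\nabla\vc u$ is locally constant.
\end{proof}

\section{A G\aa rding inequality for maps of rank one}
\label{Garding}

In this section we show that exact solutions of $\nabla\vc u\in\Lambda$ satisfy Jensen's inequality for separately convex functions, up to an error of lower order. In the next section this error will be summed over arbitrarily many scales, so it is essential that it be quadratic in the amplitude of the oscillation.

Let $\gamma$ denote both the standard Gaussian measure on $\R^d$ and its density. We fix $R>0$ and $f\in C^\infty(\R^{m\times d})$, and write $C$ for constants depending only on $f,R,m,d$. For a Lipschitz map $\vc u\colon\R^d\to\R^m$ we set
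$$
\mt F_{\vc u}:=\int\nabla\vc u\dd\gamma,\qquad
\vc w(\vc x):=\vc u(\vc x)-\mt F_{\vc u}\vc x-\int\vc u\dd\gamma,\qquad
\Delta(\vc u):=\int f(\nabla\vc u)\dd\gamma-f(\mt F_{\vc u}),
$$
and
$$
\VV(\vc u):=\int|\nabla\vc w|^2\dd\gamma,\qquad
\BB(\vc u):=\int(1+|\vc x|^2)|\vc w|^2\dd\gamma .
$$
The Gaussian Poincar\'e inequality and the identity $\int|\vc x|^2|\vc w|^2\dd\gamma=\int\operatorname{div}(|\vc w|^2\vc x)\dd\gamma$ give $\BB\le C\VV$. For Lipschitz scalar functions $g,h$, an integration by parts gives
\begin{equation}\label{parts}
\int\nabla g\wedge\nabla h\dd\gamma=\int g\;\vc x\wedge\nabla h\dd\gamma .
\end{equation}

\begin{proposition}
\label{GardingProp}
Let $f$ be convex on every ruling of $\Lambda$, and let $\vc u\colon\R^d\to\R^m$ be Lipschitz with $\nabla\vc u\in\Lambda\cap B_R$ a.e. Then
$$
\Delta(\vc u)\ge-C\,\VV(\vc u)^{3/4}\,\BB(\vc u)^{1/4}.
$$
\end{proposition}

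\begin{proof}
The idea is to average first over the level sets of $\vc u$, which keeps us in rulings $\vc a\otimes\R^d$. The resulting averages turn out to be close to a single ruling $\R^m\otimes\vc n_1$. We write $\E$ for the expectation with respect to $\gamma$, $\E[\,\cdot\,|\vc u]$ for the conditional expectation given $\vc u$, and $\mt F=\mt F_{\vc u}$.

\textit{Step 1: $\mt F$ is close to $\Lambda$.} Let $\mt F=\sum_i\sigma_i\vc e_i\otimes\vc n_i$, with $\sigma_1\ge\sigma_2\ge\dots\ge0$, be a singular value decomposition. Set $u_i=\vc e_i\cdot\vc u$ and $w_i=\vc e_i\cdot\vc w$, so that $\nabla u_i=\sigma_i\vc n_i+\nabla w_i$. Since $\E\nabla\vc w=\mt 0$,
$$
0=\E[\nabla u_1\wedge\nabla u_2]=\sigma_1\sigma_2\,\vc n_1\wedge\vc n_2+\E[\nabla w_1\wedge\nabla w_2].
$$
By \eqref{parts} we get $\sigma_2^2\le\sigma_1\sigma_2\le(\BB\VV)^{1/2}$. Hence $\mt F_0:=\sigma_1\vc e_1\otimes\vc n_1$ satisfies
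\begin{equation}\label{F0}
|\mt F-\mt F_0|^2\le C(\BB\VV)^{1/2}.
\end{equation}

\textit{Step 2: averaging over level sets.} With $\vc a,\vc q$ as in Lemma \ref{Structure}, let
$$
\mt G:=\E[\nabla\vc u|\vc u]=\vc a(\vc u)\otimes\vc k,\qquad\vc k:=\E[\vc q|\vc u].
$$
Both $\nabla\vc u$ and $\mt G$ lie in the ruling $\vc a(\vc u)\otimes\R^d$, and so $f(\nabla\vc u)\ge f(\mt G)+Df(\mt G)\cdot(\nabla\vc u-\mt G)$. As $\mt G$ is a function of $\vc u$, the last term has zero expectation. Therefore
\begin{equation}\label{leaf}
\E f(\nabla\vc u)\ge\E f(\mt G).
\end{equation}

\textit{Step 3: the direction of $\vc k$.} Let $\chi\colon\R^m\to\R$ be bounded and Borel. By Lemma \ref{Structure}(i) with $\vcg\psi=\chi\vc a$, the field $\chi(\vc u)\vc q$ is the gradient of a Lipschitz function. Since $\nabla u_1\wedge\vc q=0$, identity \eqref{parts} yields
$$
\sigma_1\E[\chi(\vc u)\,\vc n_1\wedge\vc q]=-\E[\nabla w_1\wedge\chi(\vc u)\vc q]=-\E[\chi(\vc u)\,w_1\,\vc x\wedge\vc q].
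$$
As $\chi$ is arbitrary, $\sigma_1\vc n_1\wedge\vc k=-\E[w_1\vc x\wedge\vc q|\vc u]$. Set
$$
b:=\E\bigl[|\vc x|^2|\vc w|^2\,\big|\,\vc u\bigr],\qquad v:=\E\bigl[|\nabla\vc w|^2\,\big|\,\vc u\bigr],\qquad\delta:=\min\{\sigma_1,|\vc n_1\wedge\vc k|\}.
$$
From $|\vc q|=|\nabla\vc u|\le\sqrt d\,\sigma_1+|\nabla\vc w|$ and the conditional Cauchy--Schwarz inequality,
$$
\sigma_1|\vc n_1\wedge\vc k|\le\sqrt d\,\sigma_1b^{1/2}+(bv)^{1/2}.
$$
If $\sigma_1>0$, multiplying by $\delta/\sigma_1\le1$ gives $\delta^2\le\sqrt d\,\delta b^{1/2}+(bv)^{1/2}$, and so $\delta^2\le d\,b+2(bv)^{1/2}$. If $\sigma_1=0$, then $\delta=0$. In both cases, as $\BB\le C\VV$,
\begin{equation}\label{delta}
\E\delta^2\le C(\BB\VV)^{1/2}.
\end{equation}

\textit{Step 4: conclusion.} Let $\Psi(\mt X,\mt Y):=f(\mt X)-f(\mt Y)-Df(\mt Y)\cdot(\mt X-\mt Y)$, which is nonnegative when $\mt X,\mt Y$ lie in a common ruling. We bound $\Psi(\mt G,\mt F_0)$ from below in two ways.

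First, let $\mt G'=(\mt G\vc n_1)\otimes\vc n_1$ be the orthogonal projection of $\mt G$ on $\R^m\otimes\vc n_1$. Then $\Psi(\mt G',\mt F_0)\ge0$, $|\mt G'-\mt F_0|\le|\mt G-\mt F_0|$ and $|\mt G-\mt G'|=|\vc n_1\wedge\vc k|$. Since $|D_{\mt X}\Psi(\mt X,\mt F_0)|\le C|\mt X-\mt F_0|$ on $B_R$,
$$
\Psi(\mt G,\mt F_0)\ge-C|\mt G-\mt F_0|\,|\vc n_1\wedge\vc k| .
$$
Second, $\Psi(\mt G,\mt 0)\ge0$, and so
$$
\Psi(\mt G,\mt F_0)=\Psi(\mt G,\mt 0)-\Psi(\mt F_0,\mt 0)-\bigl(Df(\mt F_0)-Df(\mt 0)\bigr)\cdot(\mt G-\mt F_0)\ge-C\sigma_1^2-C\sigma_1|\mt G-\mt F_0| .
$$
Together these give $\Psi(\mt G,\mt F_0)\ge-C\delta(\delta+|\mt G-\mt F_0|)$. Now $\E\mt G=\mt F$, and $\E|\mt G-\mt F_0|^2\le\VV+|\mt F-\mt F_0|^2\le C\VV$. Thus \eqref{F0}--\eqref{delta} imply
$$
\Delta(\vc u)\ge\E\Psi(\mt G,\mt F_0)-\Psi(\mt F,\mt F_0)\ge-C\VV^{1/2}(\BB\VV)^{1/4}-C(\BB\VV)^{1/2},
$$
and the claim follows from $\BB\le C\VV$.
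\end{proof}

\section{Gradient Young measures on the rank-one cone}
\label{Main}

In this section we characterise the gradient Young measures supported in $\Lambda$. Lemma \ref{Structure} is of no direct use for a sequence generating such a measure, whose gradients only approach $\Lambda$ and may oscillate on an unbounded number of scales. We shall instead cut the range of scales into finite stretches. On each of them, either the sequence is close to a non-affine exact solution and Proposition \ref{GardingProp} applies, or it oscillates so little that $f$ may be replaced by its Taylor expansion. We first introduce the test functions for which this works, then treat a single stretch, and finally state and prove the theorem.

\begin{definition}
\label{DefAdm}
Let $R>0$. We say that $f\in C^\infty(\R^{m\times d})$ is $R$-admissible if it is convex on every ruling of $\Lambda$ and
\begin{equation}\label{LH}
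D^2f(\mt F)[\mt X,\mt X]\ge0\qquad\text{for all }\mt F\in\Lambda\cap B_R,\ \mt X\in\Lambda .
\end{equation}
\end{definition}

The next lemma adapts a penalisation argument of M\"uller and \v{S}ver\'ak \cite{MS}.

\begin{lemma}
\label{Extension}
Let $g\colon\Lambda\to[0,\infty)$ be separately convex with $g(\mt 0)=0$, and let $R>0$. Then $g$ is a uniform limit on $\Lambda\cap B_R$ of $R$-admissible functions.
\end{lemma}

\begin{proof}
Let $\delta>0$. Let $\omega,\omega'$ be smooth probability densities supported in small compact neighbourhoods of the identity in $GL(m)$ and $GL(d)$, and set
$$
\tilde g(\mt F):=\iint\bigl(g(\mt A\mt F\mt B)-\delta\bigr)^+\omega(\mt A)\,\omega'(\mt B)\dd\mt A\dd\mt B,\qquad\mt F\in\Lambda .
$$
This function is separately convex and vanishes near $\mt 0$. If the supports are small enough, it differs from $g$ by at most $2\delta$ on $\Lambda\cap B_R$. A change of variables shows that $(\mt A,\mt B)\mapsto\tilde g(\mt A\mt F\mt B)$ is smooth. Since $GL(m)\times GL(d)$ acts transitively on the manifold $\Lambda\setminus\{\mt 0\}$, the function $\tilde g$ is smooth on it. We can thus extend $\tilde g$ to a smooth function on $\R^{m\times d}$.

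Let $P(\mt F)$ be the sum of the squares of the $2\times2$ minors of $\mt F$, and define $f(\mt F):=\tilde g(\mt F)+\delta|\mt F|^2+NP(\mt F)$. As $P=0$ on $\Lambda$, the function $f$ is convex on every ruling, and $|f-g|\le(2+R^2)\delta$ on $\Lambda\cap B_R$. For $\mt F,\mt X\in\Lambda$ we have $P(\mt F+t\mt X)=t^2P(\mt F+\mt X)$, and hence
$$
D^2f(\mt F)[\mt X,\mt X]=D^2\tilde g(\mt F)[\mt X,\mt X]+2\delta|\mt X|^2+2NP(\mt F+\mt X).
$$
Consider the compact set of pairs with $\mt F\in\Lambda\cap B_R$, $\mt X\in\Lambda$ and $|\mt X|=1$. Where $P(\mt F+\mt X)=0$, the matrices $\mt F,\mt X$ lie in a common ruling, and the first two terms add up to at least $2\delta$. By compactness, \eqref{LH} holds for $N$ large.
\end{proof}

For $\theta\in(0,1)$ we denote by
$$
T_\theta h(\vc x):=\int h\bigl(\theta\vc x+\sqrt{1-\theta^2}\,\vc z\bigr)\dd\gamma(\vc z)
$$
the Ornstein--Uhlenbeck operators. They are self-adjoint contractions of $L^2(\gamma)$ which preserve the mean, satisfy $T_\theta T_{\theta'}=T_{\theta\theta'}$, and converge strongly to the identity as $\theta\to1$. Nelson's hypercontractivity theorem \cite{Nelson} states that
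\begin{equation}\label{hyper}
\|T_\theta h\|_{L^p(\gamma)}\le\|h\|_{L^2(\gamma)},\qquad p=1+\theta^{-2}.
\end{equation}
This extends to matrix-valued $h$, because $|T_\theta h|\le T_\theta|h|$. Given $\rho\in(0,\frac12]$ and an integer $l\ge1$, we put $\theta_l:=\sqrt{1-\rho^{2l}}$ and
$$
\Delta_l(\vc u):=\int f(T_{\theta_l}\nabla\vc u)\dd\gamma-f(\mt F_{\vc u}),\qquad
\VV_l(\vc u):=\int|T_{\theta_l}\nabla\vc u-\mt F_{\vc u}|^2\dd\gamma .
$$
These are the contributions to $\Delta$ and $\VV$ of the scales between $\rho^l$ and $1$.

\begin{lemma}
\label{Stretch}
Let $f$ be $R$-admissible and $\eta>0$. There is a constant $C_\eta$, independent of $\rho$, with the following property. For every $\rho\in(0,\frac12]$ there is $\eps>0$ such that, whenever $\vc u\colon\R^d\to\R^m$ satisfies $|\nabla\vc u|\le R$ and $\int\dist(\nabla\vc u,\Lambda)\dd\gamma\le\eps$, there exists $l\ge1$ with
\begin{equation}\label{stretch}
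\Delta_l(\vc u)\ge-\eta\bigl(\VV_l(\vc u)+\VV_2(\vc u)\bigr)-C_\eta\BB(\vc u).
\end{equation}
\end{lemma}

\begin{proof}
We take $C_\eta=\max\{C_\eta',C_\eta''\}$, where the constants $C'_\eta,C''_\eta$ appear below and depend only on $\eta,f,R,m,d$. Suppose that the statement fails for some $\rho$. Then there are maps $\vc u_j$ with $\vc u_j(\vc 0)=\vc 0$, $|\nabla\vc u_j|\le R$ and $\int\dist(\nabla\vc u_j,\Lambda)\dd\gamma\to0$, which violate \eqref{stretch} for every $l$.

Up to a subsequence, $\vc u_j\to\vc u$ locally uniformly, and the gradients converge weakly$^*$. By the weak continuity of the $2\times2$ minors, $\nabla\vc u\in\Lambda\cap B_R$ a.e. Furthermore $T_{\theta_l}\nabla\vc u_j\to T_{\theta_l}\nabla\vc u$ pointwise. So $\mt F_{\vc u_j}$, $\Delta_l(\vc u_j)$, $\VV_l(\vc u_j)$ and $\BB(\vc u_j)$ converge to the corresponding quantities for $\vc u$.

\textit{Case 1: $\VV(\vc u)>0$.} Letting first $j\to\infty$ and then $l\to\infty$, we obtain $\Delta(\vc u)\le-\eta\VV(\vc u)-C_\eta\BB(\vc u)$. But Proposition \ref{GardingProp} and Young's inequality give $\Delta(\vc u)\ge-\frac\eta2\VV(\vc u)-C'_\eta\BB(\vc u)$, a contradiction.

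\textit{Case 2: $\VV(\vc u)=0$.} Then $\nabla\vc u$ is a constant $\mt F\in\Lambda\cap B_R$, so that $\mt F_{\vc u_j}\to\mt F$ and $\VV_2(\vc u_j)\to0$. Let $\vc w_j$ be associated with $\vc u_j$ as in Section \ref{Garding}, and let $\vc v_j:=\theta_1^{-1}T_{\theta_1}\vc w_j$. Then $\nabla\vc v_j=T_{\theta_1}\nabla\vc u_j-\mt F_{\vc u_j}$. We apply \eqref{hyper} to $h=T_{\theta_2}\nabla\vc w_j$ with $\theta=\theta_1/\theta_2$, for which $p=2+\rho^2\in(2,3)$. This gives
$$
\int|\nabla\vc v_j|^3\dd\gamma\le(2R)^{3-p}\,\VV_2(\vc u_j)^{p/2}=o(1)\VV_2(\vc u_j).
$$
We expand $f$ around $\mt F_{\vc u_j}$. Since $\nabla\vc v_j$ has zero mean and $\VV_1\le\VV_2$,
$$
\Delta_1(\vc u_j)\ge\frac12\int D^2f(\mt F)[\nabla\vc v_j,\nabla\vc v_j]\dd\gamma-o(1)\VV_2(\vc u_j).
$$
By \eqref{LH} and Plancherel's theorem, $\int_{\R^d}D^2f(\mt F)[\nabla\vcg\varphi,\nabla\vcg\varphi]\dd\vc x\ge0$ for all $\vcg\varphi\in H^1(\R^d;\R^m)$. We choose $\vcg\varphi=\gamma^{1/2}\vc v_j$, whose gradient is $\gamma^{1/2}(\nabla\vc v_j-\frac12\vc v_j\otimes\vc x)$. As $\theta_1^2\ge\frac34$ and $T_{\theta_1}(|\vc x|^2)\le|\vc x|^2+d$,
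$$
\int|\vc x|^2|\vc v_j|^2\dd\gamma\le\frac43\int|\vc x|^2\,T_{\theta_1}(|\vc w_j|^2)\dd\gamma\le\frac{4d}3\,\BB(\vc u_j).
$$
Young's inequality then yields $\Delta_1(\vc u_j)\ge-\eta\VV_1(\vc u_j)-C''_\eta\BB(\vc u_j)-o(1)\VV_2(\vc u_j)$. For large $j$ this implies \eqref{stretch} with $l=1$, again a contradiction.
\end{proof}

We can now prove the main result. The proof has three ingredients. First, we represent the passage from coarse to fine scales by a martingale, as is customary in the study of singular integrals (see \cite{Banuelos}). Second, we cover all scales by consecutive stretches given by Lemma \ref{Stretch}, in the manner of the proof of the ergodic theorem in \cite{KW}. Third, we use that $C_\eta$ does not depend on $\rho$: the terms $C_\eta\BB$ arise only along a geometric sequence of scales of ratio $\rho$, and their sum can be made small by taking $\rho$ small.

\begin{theorem}
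\label{MainThm}
Let $m,d\ge2$, and let $\nu$ be a probability measure with compact support contained in $\Lambda$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\nu$ is a homogeneous gradient Young measure;
\item $\nu$ is a laminate;
\item $\bar\nu\in\Lambda$, and $g(\bar\nu)\le\int g\dd\nu$ for every separately convex $g\colon\Lambda\to[0,\infty)$ with $g(\mt 0)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (ii) implies (i) was recalled in Section \ref{Model}. Assume (iii), and let $f$ be rank-one convex. By mollification we may take $f$ smooth. Then $g(\mt F)=f(\mt F)-f(\mt 0)-Df(\mt 0)\cdot\mt F$ is separately convex and nonnegative on $\Lambda$, and (ii) follows.

It remains to show that (i) implies (iii). Let $R$ and $\vc u_j$ be as in Definition \ref{DefGYM}. The $2\times2$ minors are null Lagrangians, so $\bar\nu\in\Lambda$. By Lemma \ref{Extension} it is enough to prove that $f(\bar\nu)\le\int f\dd\nu$ for every $R$-admissible $f$.

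Fix such an $f$, together with $\eta>0$ and $\rho\in(0,\frac12]$, and take $C_\eta,\eps$ from Lemma \ref{Stretch}. Let $\vc u(\vc x)=\bar\nu\vc x+\vcg\varphi(\vc x)$ be one of the maps $\vc u_j$, and set
$$
e(\vc u):=\int_{(0,1)^d}\dist(\nabla\vc u,\Lambda)\dd\vc x,\qquad\vc u^{\vc x,r}(\vc z):=\frac1r\,\vc u(\vc x+r\vc z).
$$

\textit{Step 1: the martingale.} Let $r_0>0$ and $r_k:=r_0\rho^k$. Let $\vc X_0$ be uniformly distributed in $(0,1)^d$, and let $\vcg\xi_0,\vcg\xi_1,\dots$ have law $\gamma$, all of them being independent. From now on $\E$ is the expectation with respect to these variables. Define
$$
\vc X_{k+1}:=\vc X_k+(r_k^2-r_{k+1}^2)^{1/2}\vcg\xi_k,\qquad\vc X_\infty:=\lim_k\vc X_k,\qquad\vc u^{(k)}:=\vc u^{\vc X_k,r_k},
$$
and let $\mathcal F_k$ be the $\sigma$-algebra generated by $\vc X_0,\dots,\vc X_k$. Each $\vc X_k$, $k\le\infty$, is uniformly distributed modulo $\mathbb Z^d$. Given $\mathcal F_k$, the variables $(\vc X_\infty-\vc X_k)/r_k$ and $(\vc X_{k+l}-\vc X_k)/(r_k\theta_l)$ have law $\gamma$. Consequently
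$$
\mt M_k:=\E[\nabla\vc u(\vc X_\infty)|\mathcal F_k]=\mt F_{\vc u^{(k)}}
$$
is a martingale, bounded by $R$, which converges almost surely to $\mt M_\infty:=\nabla\vc u(\vc X_\infty)$. Given $\mathcal F_k$, the law of $\mt M_{k+l}$ is that of $T_{\theta_l}\nabla\vc u^{(k)}$ under $\gamma$. Hence
\begin{equation}\label{cond}
\E[f(\mt M_{k+l})-f(\mt M_k)|\mathcal F_k]=\Delta_l(\vc u^{(k)}),\qquad
\E\bigl[|\mt M_{k+l}-\mt M_k|^2\,\big|\,\mathcal F_k\bigr]=\VV_l(\vc u^{(k)}).
\end{equation}
In the same way, $D_k:=\int\dist(\nabla\vc u^{(k)},\Lambda)\dd\gamma$ is a nonnegative martingale of mean $e(\vc u)$. By Doob's inequality, the event $\{\sup_kD_k>\eps\}$ has probability at most $e(\vc u)/\eps$.

\textit{Step 2: the stopping times.} Let $\tau_0:=0$. If $\tau_i<\infty$ and $D_{\tau_i}\le\eps$, let $\tau_{i+1}:=\tau_i+l$, where $l$ is the least integer for which $\vc u^{(\tau_i)}$ satisfies \eqref{stretch}. Otherwise, let $\tau_{i+1}:=\infty$. These are stopping times increasing to $\infty$, and $\tau_{i+1}$ is $\mathcal F_{\tau_i}$-measurable. By bounded convergence,
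$$
\E f(\mt M_\infty)-\E f(\mt M_0)=\sum_i\E\bigl[f(\mt M_{\tau_{i+1}})-f(\mt M_{\tau_i})\bigr].
$$
A jump from a finite $\tau_i$ to $\tau_{i+1}=\infty$ occurs at most once, and only if $\sup_kD_k>\eps$. Such jumps contribute at least $-Ce(\vc u)/\eps$ to the sum. To the steps with $\tau_{i+1}<\infty$ we apply \eqref{cond} and \eqref{stretch}. By the orthogonality of martingale increments,
$$
\sum_i\E|\mt M_{\tau_{i+1}}-\mt M_{\tau_i}|^2\le R^2,\qquad\sum_k\E|\mt M_{k+2}-\mt M_k|^2\le2R^2 .
$$
Since the finite $\tau_i$ are distinct, we conclude that
\begin{equation}\label{summed}
\int_{(0,1)^d}f(\nabla\vc u)\dd\vc x\ge\E f(\mt M_0)-3\eta R^2-C_\eta\sum_{k\ge0}\bar\BB(r_k)-C\frac{e(\vc u)}\eps,
\end{equation}
where $\bar\BB(r):=\int_{(0,1)^d}\BB(\vc u^{\vc x,r})\dd\vc x$.

\textit{Step 3: the choice of $r_0$.} We use a square function estimate of Dorronsoro's type \cite{Dorronsoro}. Write $\vcg\varphi=\sum_{\vc k\in2\pi\mathbb Z^d}\hat{\vcg\varphi}(\vc k)e^{\mathrm i\vc k\cdot\vc x}$. By Parseval's identity, $\bar\BB(r)=\sum_{\vc k\neq\vc 0}|\vc k|^2|\hat{\vcg\varphi}(\vc k)|^2\mu(r\vc k)$, with
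$$
\mu(\vcg\zeta):=\frac1{|\vcg\zeta|^2}\int(1+|\vc z|^2)\,\bigl|e^{\mathrm i\vcg\zeta\cdot\vc z}-e^{-|\vcg\zeta|^2/2}(1+\mathrm i\vcg\zeta\cdot\vc z)\bigr|^2\dd\gamma(\vc z).
$$
The last modulus is at most $C|\vcg\zeta|^2(1+|\vc z|^2)$ for $|\vcg\zeta|\le1$, and at most $C(1+|\vc z|)$ for all $\vcg\zeta$. So $\mu(\vcg\zeta)\le C\min\{|\vcg\zeta|^2,|\vcg\zeta|^{-2}\}$. For every $L>0$ it follows that
$$
\int_L^{L/\rho}\sum_{k\ge0}\bar\BB(r_0\rho^k)\,\frac{\mathrm dr_0}{r_0}\le\int_0^\infty\bar\BB(r)\,\frac{\mathrm dr}r\le C\int_{(0,1)^d}|\nabla\vcg\varphi|^2\dd\vc x\le C .
$$
There are therefore arbitrarily large $r_0$ for which $\sum_k\bar\BB(r_k)\le C/|\log\rho|$. Also
$$
\E|\mt M_0-\bar\nu|^2=\sum_{\vc k\ne\vc 0}|\vc k|^2|\hat{\vcg\varphi}(\vc k)|^2e^{-r_0^2|\vc k|^2}\to0\qquad\text{as }r_0\to\infty .
$$
Thus \eqref{summed} gives, for every $j$,
$$
\int_{(0,1)^d}f(\nabla\vc u_j)\dd\vc x\ge f(\bar\nu)-3\eta R^2-\frac{C\,C_\eta}{|\log\rho|}-C\frac{e(\vc u_j)}\eps .
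$$
As $\nu$ is supported in $\Lambda$, we have $e(\vc u_j)\to0$. We let $j\to\infty$, then $\rho\to0$, and finally $\eta\to0$, and obtain $\int f\dd\nu\ge f(\bar\nu)$.
\end{proof}

The quasiconvex hull of a family of plates can hence be found without reference to any differential constraint.

\begin{corollary}
\label{HullCor}
Let $K\subset\Lambda$ be compact. Then $K^{qc}=K^{rc}\subset\Lambda$. If moreover $\mt 0$ is in the convex hull of $K$, then $K^{qc}$ is the set of common zeros of the separately convex functions $g\colon\Lambda\to[0,\infty)$ which vanish on $K\cup\{\mt 0\}$.
\end{corollary}

\begin{proof}
By Theorem \ref{MainThm}, every $\mt F\in K^{qc}$ is the barycentre of a laminate supported in $K$. So it belongs to $K^{rc}$ and, by (iii), it lies in $\Lambda$ and is a zero of every $g$ as in the statement.

Suppose that $\mt 0$ is the barycentre of a probability measure on $K$. This measure satisfies (iii), and so $\mt 0\in K^{rc}$. If $\mt F\in\Lambda\setminus K^{rc}$, there is a rank-one convex $f$ with $f(\mt F)>0=\max_Kf$, and then $f(\mt 0)\le0$. The restriction of $f^+$ to $\Lambda$ is a function $g$ as in the statement, and $g(\mt F)>0$.
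\end{proof}

\begin{remark}
\rm
The bound on the rank is optimal for $m\ge3$. Indeed, \cite{Sverak} gives a homogeneous gradient Young measure on $\R^{3\times2}$ which is not a laminate. Adding rows and columns of zeros, we get one on the matrices of rank at most two in $\R^{m\times d}$.
\end{remark}

\begin{remark}
\rm
The equivalence of (i) and (ii) holds on every translate of $\Lambda$. If $\mt J\in\R^{2\times2}$ is the rotation by $\frac\pi2$ and $\mt F$ is symmetric with $\det\mt F=-D\le0$, then $\mt F+\sqrt D\,\mt J\in\Lambda$. We thus recover the result of \cite{CM} that gradient Young measures on these hyperboloids are laminates, without the restriction $\mt F_{11}>0$ made there.
\end{remark}

\section{The twelve plates of the cubic to orthorhombic transformation}
\label{Appl}

In this section we apply the above results to the habit-plane variants considered in \cite{DP,BDI}. Let the principal stretches be $\alpha,1,\beta$, with $0<\alpha<1<\beta$, the stretch $\alpha$ being along a cubic axis. By \cite[Section 6]{DP}, the matrices on the martensitic wells which are rank-one connected to the identity form the set $H=\mt 1+K$, where $K=K(\alpha,\beta)$ consists of the twelve matrices
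\begin{equation}\label{twelve}
\mt Q\mt Z\mt Q^T,\qquad\mt Z=\frac{\alpha(\beta^2-1)}{2(\alpha+\beta)}\,(p,1,1)\otimes(-q,1,1).
\end{equation}
Here $\mt Q$ runs over the signed permutation matrices, and
$$
q=\sqrt{\frac{2(1-\alpha^2)}{\beta^2-1}},\qquad p=\frac\beta\alpha\,q .
$$
We write $\Lambda_\kappa:=\{\mt F\in\Lambda\subset\R^{3\times3}:\tr\mt F=\kappa\}$, and note that $K\subset\Lambda_{\alpha\beta-1}$. The twelve variants are pairwise incompatible if and only if $q\ne1$ and $p\neq1$, that is
\begin{equation}\label{nonpar}
2\alpha^2+\beta^2\ne3,\qquad2\alpha^{-2}+\beta^{-2}\ne3 .
\end{equation}
For $\alpha\beta=1$ this excludes only $\beta=\sqrt2$, where, as noted in \cite{DP}, the cofactor conditions of \cite{Cofactor} hold.

\begin{theorem}
\label{TwelveThm}
Let $0<\alpha<1<\beta$ and $H=\mt 1+K(\alpha,\beta)$. Then:
\begin{enumerate}[(a)]
\item if \eqref{nonpar} holds, $\Omega\subset\R^3$ is open and connected, and $\vc y\in W^{1,\infty}_{loc}(\Omega;\R^3)$ satisfies $\nabla\vc y\in H$ a.e., then $\vc y$ is affine;
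\item every homogeneous gradient Young measure supported in $H$ is a laminate, and $H^{qc}=H^{rc}$;
\item there are $\delta>0$ and a neighbourhood $\mathcal N$ of $(1/\sqrt2,\sqrt2)$ such that, for all $(\alpha,\beta)\in\mathcal N$,
$$
\bigl\{\mt 1+\vc a\otimes\vc n:\ \vc a\cdot\vc n=\alpha\beta-1,\ |\vc a||\vc n|\le\delta\bigr\}\subset H^{qc}.
$$
\end{enumerate}
In particular, for $\alpha\beta=1$ and all $\beta\neq\sqrt2$ close to $\sqrt2$, the variants are pairwise incompatible but $H^{qc}$ is not the union of the segments $[\mt 1,\mt V_i]$.
\end{theorem}

\subsection{Proof of Theorem \ref{TwelveThm}}

Statements (a) and (b) are special cases of Theorem \ref{ExactThm}, Theorem \ref{MainThm} and Corollary \ref{HullCor}. For (c) we exploit the rank-one connections in $K_*:=K(1/\sqrt2,\sqrt2)$. These are destroyed by a perturbation of the parameters, and the point is to show that their effect on the hull survives. We divide the argument into three parts.

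\paragraph{Lamination at the cofactor conditions.}
We first determine what the rays through $K_*$ generate.

\begin{lemma}
\label{Net}
Let $L\subset\Lambda_0$ be closed and lamination convex, and suppose that $t\mt Z\in L$ for all $t\ge0$ and $\mt Z\in K_*$. Then $L=\Lambda_0$.
\end{lemma}

\begin{proof}
We say that a point $[\vc n]$ of the projective plane is full if $\vc a\otimes\vc n\in L$ for every $\vc a\perp\vc n$. The set of full points is closed, and we must show that it is the whole plane.

For $K_*$ we have $p=2$ and $q=1$. So $K_*$ contains positive multiples of $\vc a\otimes(1,1,1)$ for $\vc a=(-2,1,1)$, $(1,-2,1)$ and $(1,1,-2)$. These three vectors positively span $(1,1,1)^\perp$. Hence $[(1,1,1)]$ is full and, by symmetry, so are the four points $[(1,\pm1,\pm1)]$.

Let $[\vc n],[\vc n']$ be distinct full points, and $\vc a=\vc n\times\vc n'$. Then $L$ contains the lines $\R\,\vc a\otimes\vc n$ and $\R\,\vc a\otimes\vc n'$, and by convexity the plane $\vc a\otimes\vc a^\perp$. Let $\vc b\nparallel\vc a$ be obtained in the same way from another pair of full points, and let $\vc m=\vc a\times\vc b$. Then $L$ contains $\R\,\vc a\otimes\vc m$ and $\R\,\vc b\otimes\vc m$, so that $[\vc m]$ is full. In other words, if two distinct projective lines each contain two full points, their intersection is full.

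In the affine chart $n_1=1$, the four points above are the vertices of a square. Intersecting opposite sides, we find that the points at infinity of the two axes are full. Intersecting the diagonals, we find that the centre is full. Joining the centre to the two points at infinity, we find that the midpoints of the sides are full. We now have four squares of half the size with full vertices. By iteration and closedness, every point of the square is full. Finally, any point of the projective plane lies on two distinct lines which cross the interior of the square.
\end{proof}

\paragraph{Limits of lamination convex sets.}
The next lemma allows us to correct small errors by four further laminations.

\begin{lemma}
\label{Limits}
Let $\kappa_j\to0$, and let $U_j\subset\Lambda_{\kappa_j}$ be lamination convex sets containing $\Lambda_{\kappa_j}\cap B_1$. Let $L:=\{\mt F\in\Lambda_0:\dist(\mt F,U_j)\to0\}$. Then:
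\begin{enumerate}[(i)]
\item if $\mt F\in L$, $\theta\in(0,1)$, $\mt G_j\in\Lambda_{\kappa_j}$ and $\mt G_j\to\theta\mt F$, then $\mt G_j\in U_j$ for all large $j$;
\item $L$ is closed and lamination convex.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $\mt F=\mt 0$ is clear, so let $\mt F=\vc a\otimes\vc n\ne\mt 0$, and set $\lambda:=\theta^{1/4}$. Suppose that $\mt X\in U_j$ and $\mt Y\in\Lambda_{\kappa_j}$ lie in a common ruling. Then
\begin{equation}\label{move}
|\mt Y-\lambda\mt X|\le1-\lambda\quad\Longrightarrow\quad\mt Y\in U_j ,
\end{equation}
because $(\mt Y-\lambda\mt X)/(1-\lambda)$ lies in the same ruling and in $\Lambda_{\kappa_j}\cap B_1$.

Choose $\vc a_j\otimes\vc n_j\in U_j$ with $(\vc a_j,\vc n_j)\to(\vc a,\vc n)$. Write $\mt G_j=\vc a_j''\otimes\vc n_j''$ with $(\vc a''_j,\vc n''_j)\to(\lambda^2\vc a,\lambda^2\vc n)$. For $s>0$ let $\vc n':=\lambda\vc n+s\,\vc a\times\vc n$. As $\vc a\cdot\vc n'=0$, there are $\vc n'_j\to\vc n'$ with $\vc a_j\cdot\vc n_j'=\kappa_j$. As $\vc n'$ and $\vc n$ are linearly independent and orthogonal to $\vc a$, there are $\vc a_j'\to\lambda\vc a$ with $\vc a_j'\cdot\vc n_j'=\vc a_j'\cdot\vc n_j''=\kappa_j$ for large $j$. The matrices
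$$
\vc a_j\otimes\vc n_j,\qquad\vc a_j\otimes\vc n'_j,\qquad\vc a'_j\otimes\vc n'_j,\qquad\vc a'_j\otimes\vc n''_j,\qquad\vc a''_j\otimes\vc n''_j
$$
belong to $\Lambda_{\kappa_j}$, and consecutive ones lie in a common ruling. Their limits are $\mt F$, $\lambda\mt F+O(s)$, $\lambda^2\mt F+O(s)$, $\lambda^3\mt F$ and $\lambda^4\mt F$. For $s$ small and $j$ large we can apply \eqref{move} four times, and obtain $\mt G_j\in U_j$.

(ii) It is clear that $L$ is closed. Let $\vc a\otimes\vc n,\vc b\otimes\vc n\in L$ with $|\vc n|=1$, and let $\theta\in(0,1)$. By (i), the matrices $(\theta\vc a+\kappa_j\vc n)\otimes\vc n$ and $(\theta\vc b+\kappa_j\vc n)\otimes\vc n$ belong to $U_j$ for large $j$, and so does the segment joining them. Letting $j\to\infty$ and then $\theta\to1$, we get $[\vc a\otimes\vc n,\vc b\otimes\vc n]\subset L$. The rulings of the other family are treated in the same way.
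\end{proof}

\paragraph{A maximum principle.}
Suppose that (c) is false. Then for every large integer $j$ there is $(\alpha_j,\beta_j)$, at distance at most $j^{-2}$ from $(1/\sqrt2,\sqrt2)$, for which the inclusion fails with $\delta=1/j$. We rescale by setting
$$
K_j:=j\,K(\alpha_j,\beta_j),\qquad\kappa_j:=j(\alpha_j\beta_j-1)\to0 .
$$
Then $\Lambda_{\kappa_j}\cap B_1$ is not contained in $K_j^{rc}$. So there is a rank-one convex $f_j$ with
$$
s_j:=\max_{\Lambda_{\kappa_j}\cap B_1}f_j>\max_{K_j}f_j .
$$
Adding a small multiple of $|\mt F|^2$, we may assume that $f_j$ is strictly convex on rank-one lines. The sets $U_j:=\{\mt F\in\Lambda_{\kappa_j}:f_j(\mt F)\le s_j\}$ satisfy the hypotheses of Lemma \ref{Limits} and contain $K_j$.

Let $\mt Z\in K_*$ and $t\ge0$. There are $\mt Z_j=\vc a_j\otimes\vc n_j\in K(\alpha_j,\beta_j)$, with $|\vc n_j|=1$, which converge to $\mt Z$. For large $j$, the set $U_j$ contains $j\mt Z_j$ and $\kappa_j\vc n_j\otimes\vc n_j$, and hence also
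$$
\frac tj\,j\mt Z_j+\Bigl(1-\frac tj\Bigr)\kappa_j\vc n_j\otimes\vc n_j\to t\mt Z .
$$
By Lemma \ref{Limits}(ii) and Lemma \ref{Net}, the limit set $L$ is all of $\Lambda_0$.

Let $\mt G_j\in\Lambda_{\kappa_j}\cap B_1$ be such that $f_j(\mt G_j)=s_j$. In a ruling through $\mt G_j$ choose $\mt X_j$ with $\tr\mt X_j=0$ and $|\mt X_j|=1$. We pass to a subsequence, for which still $L=\Lambda_0$, such that the matrices $\mt G_j\pm\mt X_j\in\Lambda_{\kappa_j}$ converge. Their limits lie in $\Lambda_0=\frac12L$. By Lemma \ref{Limits}(i), $\mt G_j\pm\mt X_j\in U_j$ for large $j$. Therefore
$$
s_j=f_j(\mt G_j)<\tfrac12f_j(\mt G_j+\mt X_j)+\tfrac12f_j(\mt G_j-\mt X_j)\le s_j .
$$
This contradiction proves (c). The last statement of the theorem follows because $\Lambda_0\cap B_\delta$ is four-dimensional. \qed

\subsection{Comparison with earlier results and with experiments}

The alloy Ti\textsubscript{76}Nb\textsubscript{22}Al\textsubscript{2} has $\alpha=0.9712$ and $\beta=1.0296$ \cite{BDI}, so that \eqref{nonpar} holds. In \cite{BDI}, exact gradients with values in $H$ were excluded under the boundary condition $\vc y(\vc x)=\vc x$. Theorem \ref{TwelveThm}(a) removes the boundary condition. Theorem \ref{ExactThm} shows further that the obstruction is local, and that it persists while austenite is still present. Wherever two different plates meet in the interior of a grain, the deformation gradient must leave $H\cup\{\mt 1\}$, however intricate the junction is. This agrees with the observation that the junctions in Ti--Nb--Al are not stress-free \cite{Inamura,DP}.

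Theorem \ref{TwelveThm}(c) shows that approximate solutions can behave very differently. For $\alpha\beta=1$ and $\beta$ near $\sqrt2$, the plates produce every small simple shear at zero energy, although no two of them can meet. For $\alpha\beta\neq1$, it is shown in \cite{BDI} that $H$ contains no $T_N$ configuration, degenerate or not. Yet $H^{qc}$ is four-dimensional for all $(\alpha,\beta)\in\mathcal N$ with $|\alpha\beta-1|<\delta$. So $T_N$ configurations do not suffice to detect the microstructures of plates.

The neighbourhood $\mathcal N$ is obtained by compactness, and we do not claim that it contains the parameters of Ti--Nb--Al. For $\alpha\beta=1$ and $\beta\approx1.03$ the conjecture in (Q1) remains undecided. By Corollary \ref{HullCor}, it holds if and only if the separately convex functions $g\ge0$ vanishing on $K\cup\{\mt 0\}$ have no common zero outside the twelve segments joining $\mt 0$ to the points of $K$. By Theorem \ref{TwelveThm}(c), a proof would have to use the size of $\beta$, and not only incompatibility, symmetry and conservation of volume.

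\section{Concluding remarks}
\label{Concl}

In Section \ref{Main} we showed that the zero energy microstructures of any family of habit-plane variants are laminates. In Section \ref{Rigid} we showed that, if the variants are pairwise incompatible, no nontrivial one is realised by an exact gradient. Neither result uses the symmetry of the transformation. Both apply also to internally twinned plates, described by their average gradients.

It would be interesting to find the set of $\beta$ for which the hull of the twelve variants reduces to twelve segments. Corollary \ref{HullCor} turns this into a problem of separate convexity in finite dimension, which might be settled with the aid of a computer.

The proof of Theorem \ref{MainThm} relies on compactness through Lemma \ref{Stretch}, and gives no rate. A quantitative version would bound from below the elastic energy of microstructures whose average gradient lies outside $H^{qc}$. This could then be compared with the cost of the plastic junctions of \cite{DP}.

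Finally, Lemma \ref{Stretch} and the stopping time argument use only two properties of $\Lambda$: the inclusion $\nabla\vc u\in\Lambda$ passes to weak limits of approximate solutions, and its exact solutions satisfy Proposition \ref{GardingProp}. The same method may therefore apply to other sets of matrices whose exact solutions can be described.

\end{document}
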